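\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Optimal Lipschitz embeddings into $c_0$ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalton and Lancien that every separable
metric space embeds into $c_0$ with the optimal distortion $2$. The embedding
is explicit: each coordinate is a shifted and truncated distance to a point.
The same truncation proves their general theorem on spaces with property
$\Pi(\lambda)$. Taking positive parts of the coordinates gives Pelant's
embedding into $c_0^+$ with distortion $3$.
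\end{abstract}

\maketitle

\section{Introduction}

A metric space $(M,d)$ is said to $\lambda$-embed into $c_0$ if some map
$f:M\to c_0$ satisfies
$$ d(x,y)\le \|f(x)-f(y)\|\le \lambda d(x,y) \qquad x,y\in M.$$
Aharoni \cite{Aharoni} discovered that any $\lambda>6$ works for all separable
$M$, and that no $\lambda<2$ works for $\ell_1$. The upper bound was lowered to
any $\lambda>3$ by Assouad \cite{Assouad} and to $\lambda=3$ by Pelant
\cite{Pelant}, in both cases with values in the positive cone $c_0^+$. Kalton
and Lancien \cite{KL} closed the gap by reaching $\lambda=2$. They introduced a
covering property $\Pi(\lambda)$, proved that a separable space with this
property $\lambda$-embeds into $c_0$, and checked that $\Pi(2)$ always holds.

Their proof is presented in the book of Baudier and Lancien
\cite[Section 2.3]{BL}. It was simplified and slightly extended by Baudier and
Deville \cite{BD}, whose argument is the simplest earlier one that we know. In
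both \cite{KL} and \cite{BD} the pairs of distinct points are first sorted into
layers. Each layer is then cut into finitely many pieces, by partitioning a
bounded part of $M$ according to the distances to a finite set, enclosing the
cells in balls, and applying the covering property to every pair of balls.
Finally a Lipschitz function is built for each piece.

The purpose of this note is to show that for $\lambda=2$ the partitions, the
balls and the covering property can all be dropped. Let $(a_n)$ be dense in $M$
and let $r_n(x)=\frac1n+\min_{j\le n}d(x,a_j)$. We use the coordinates
$$ x\longmapsto 2\max\Big(-r_{n-1}(x),\ \min\big(d(x,a_j)-\tfrac kn,\
r_{n-1}(x)\big)\Big),$$
where $n\ge2$, $j\le n$, and $k$ runs through a finite set of integers depending
on $n$. The complete proof consists of Lemma \ref{truncation} and Theorem
\ref{two}.

The layers, that is, the choice of the index $n$ for a given pair of points, are
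taken from \cite{KL}. Coordinates made from truncated distance functions go back
to \cite{Aharoni} and \cite{Assouad}. The closest relatives of Lemma
\ref{truncation} are \cite[Lemma 2.1]{KL} and its explicit form
\cite[Lemma 4.5]{BD}, which produce one function separating two prescribed sets
and small on a third. The new point is that no sets need to be prescribed.
Because $d(\cdot,a_j)-r_{n-1}$ is bounded, finitely many shifts of
$d(\cdot,a_j)$ serve all pairs of points at once.

In Section \ref{secPi} we deduce the general theorem of \cite{KL} on
$\Pi(\lambda)$ from the same lemma and one compactness argument, and we recover
the refinements of \cite{BD}. In Section \ref{secplus} we obtain Pelant's
theorem. No result from the papers cited is used in the proofs.

\section{Embeddings into $c_0$ with constant $2$}\label{sectwo}

Throughout, $(M,d)$ is a non-empty separable metric space. We fix a dense
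sequence $(a_n)_{n=1}^\infty$ in $M$, with repetitions allowed, and put
$$ F_n=\{a_1,\ldots,a_n\},\qquad r_n(x)=d(x,F_n)+\frac1n.$$
Each $r_n$ is $1$-Lipschitz, and
\begin{equation}\label{rn}
\lim_{n\to\infty}r_n(x)=0,\qquad r_1(x)+r_1(y)>d(x,y)\qquad x,y\in M.
\end{equation}
If $U\subset M$ is non-empty and bounded, then $d(\cdot,U)-r_n$ is a bounded
function, since $|d(x,U)-d(x,F_n)|\le\diam(U\cup F_n)$.

\begin{Lem}\label{truncation}
Let $g:M\to\R$ and $r:M\to[0,\infty)$ be $1$-Lipschitz with $g-r$ bounded, and
let $\epsilon>0$. There is a finite set $\cH(g,r,\epsilon)$ of $1$-Lipschitz
functions $h:M\to\R$ with $|h|\le r$ such that, for any $x,y\in M$, one of them
satisfies $h(y)=r(y)$ and
$$ h(y)-h(x)\ge\min\big(r(x)+r(y),\ g(y)-g(x)-\epsilon\big).$$
\end{Lem}

\begin{proof}
For $t\in\R$ the function
$$ h_t=\max\big(-r,\ \min(g-t,\ r)\big)$$
is $1$-Lipschitz and $|h_t|\le r$. Let $t(y)$ be $g(y)-r(y)$ rounded down to an
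integer multiple of $\epsilon$. As $g-r$ is bounded, the set
$\cH(g,r,\epsilon)=\{h_{t(y)}:\ y\in M\}$ is finite. For $t=t(y)$ we have
$r(y)\le g(y)-t<r(y)+\epsilon$. Hence $h_t(y)=r(y)$ and
$$ h_t(x)\le\max\big(-r(x),\ g(x)-t\big)
\le\max\big(-r(x),\ g(x)-g(y)+r(y)+\epsilon\big).$$
Subtracting gives the result.
\end{proof}

\begin{Thm}[Kalton and Lancien]\label{two}
Every separable metric space $(M,d)$ admits a map $f:M\to c_0$ such that
$$ d(x,y)<\|f(x)-f(y)\|\le 2d(x,y)\qquad x,y\in M,\ x\ne y.$$
\end{Thm}

\begin{proof}
For $n\ge2$ let
$$ \cH_n=\bigcup_{a\in F_n}\cH\big(d(\cdot,a),\,r_{n-1},\,\tfrac1n\big).$$
List the finite sets $\cH_2,\cH_3,\ldots$ one after another as a sequence
$(h_k)_{k=1}^\infty$, and put $f(x)=(2h_k(x))_{k=1}^\infty$. Since
$|h|\le r_{n-1}$ for $h\in\cH_n$, the map $f$ takes its values in $c_0$.
Clearly it is $2$-Lipschitz.

Let $D=d(x,y)>0$. By \eqref{rn} there is a least $n$ with
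$r_n(x)+r_n(y)\le D/2$, and $n\ge2$. By symmetry we may assume $r_n(x)\le D/4$.
Then some $a\in F_n$ has $d(x,a)\le D/4-1/n$, and so
$$ d(y,a)-d(x,a)\ge D-2d(x,a)\ge \frac D2+\frac2n.$$
By Lemma \ref{truncation} and the minimality of $n$, some $h\in\cH_n$ satisfies
$$ h(y)-h(x)\ge\min\Big(r_{n-1}(x)+r_{n-1}(y),\ \frac D2+\frac1n\Big)>\frac D2.$$
Thus $\|f(x)-f(y)\|>D$.
\end{proof}

\begin{Rem}
The constant $2$ is optimal. For completeness we recall the argument, which is
due to Aharoni \cite{Aharoni}. Suppose that $f=(f_k)$ is a $\lambda$-embedding
of $\ell_1$ into $c_0$ with $\eta=4-2\lambda>0$. Let $(e_n)_{n\ge0}$ be the unit
vectors, and put $x_n=e_n+e_0$ and $y_n=e_n-e_0$ for $n\ge1$. Choose $N$ with
$|f_k(e_0)-f_k(-e_0)|<\eta$ for $k>N$. Since $(f(x_n))$ is bounded, there are
$m\ne n$ with $|f_k(x_m)-f_k(x_n)|<\eta$ for $k\le N$. Passing through $x_n$
when $k\le N$, and through $e_0$ and $-e_0$ when $k>N$, we get
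$|f_k(x_m)-f_k(y_n)|<\eta+2\lambda=4$ for every $k$. The norm of an element of
$c_0$ is attained at some coordinate, so $\|f(x_m)-f(y_n)\|<4=\|x_m-y_n\|$, a
contradiction.
\end{Rem}

\section{Embeddings of spaces with property $\Pi(\lambda)$}\label{secPi}

We write $B(a,s)$ for the closed ball with center $a$ and radius $s>0$, and
$\delta(U,V)=\inf\{d(x,y):\ x\in U,\ y\in V\}$. Let $\lambda>1$. Following
\cite{KL}, $M$ has \emph{property $\Pi(\lambda)$} if to each $\mu>\lambda$ there
corresponds $\nu>\mu$ such that every set of the form
$$ \{(x,y)\in B(a,s)\times B(b,t):\ d(x,y)>\mu(s+t)\}$$
is covered by finitely many products $U\times V$ with
$\lambda\delta(U,V)\ge\nu(s+t)$.

To use this property we only have to replace the distances to points in Section
\ref{sectwo} by distances to suitable bounded sets.

\begin{Lem}\label{sets}
Suppose that $M$ has property $\Pi(\lambda)$. Let $F\subset M$ be finite and
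non-empty, and let $\epsilon>0$. There are $\eta>0$ and a finite family $\cU$ of
non-empty bounded subsets of $M$ such that, whenever
\begin{equation}\label{far}
\lambda\big(d(x,F)+d(y,F)+\epsilon\big)\le d(x,y),
\end{equation}
some $U\in\cU$ satisfies $x\in U$ and $d(y,U)\ge\lambda^{-1}d(x,y)+\eta$.
\end{Lem}

\begin{proof}
As in \cite{KL}, \eqref{far} gives $d(x,y)\le\lambda^{-1}d(x,y)+\diam F$, that
is,
\begin{equation}\label{bounded}
d(x,y)\le L=\frac{\lambda}{\lambda-1}\diam F.
\end{equation}
So the triple $(d(x,F),d(y,F),d(x,y))$ lies in the compact set
$$ K=\{(p,q,u)\in[0,L]^3:\ \lambda(p+q+\epsilon)\le u\}.$$
Given $(p,q,u)\in K$, choose $\mu>\lambda$ with $\mu(p+q)<u$, and let $\nu>\mu$
correspond to $\mu$. Next choose $s>p$ and $t>q$ with $u/\nu<s+t<u/\mu$. For
small $\eta>0$ we then have
\begin{equation}\label{box}
p<s,\qquad q<t,\qquad \mu(s+t)<u<\nu(s+t)-\lambda\eta.
\end{equation}
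These are open conditions on $(p,q,u)$. By compactness there are finitely many
quadruples $(\mu,\nu,s,t)$ and a single $\eta>0$ such that each point of $K$
satisfies \eqref{box} for one of the quadruples. For each quadruple and all
$a,b\in F$, apply $\Pi(\lambda)$ to $B(a,s)$ and $B(b,t)$. We may assume that
the resulting products $U\times V$ are non-empty and that $U\subset B(a,s)$. Let
$\cU$ consist of all these sets $U$.

Now let $x,y$ satisfy \eqref{far}. Take a quadruple for which their triple
satisfies \eqref{box}, and let $a,b\in F$ be nearest to $x,y$ respectively. Then
$(x,y)\in B(a,s)\times B(b,t)$ and $d(x,y)>\mu(s+t)$. Hence $(x,y)$ lies in one
of the corresponding products $U\times V$, and
$$ \lambda d(y,U)\ge\lambda\delta(U,V)\ge\nu(s+t)>d(x,y)+\lambda\eta.$$
\end{proof}

\begin{Thm}[Kalton and Lancien]\label{Pi}
Let $\lambda>1$. Every separable metric space $(M,d)$ with property
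$\Pi(\lambda)$ admits a map $f:M\to c_0$ such that
$$ d(x,y)<\|f(x)-f(y)\|\le\lambda d(x,y)\qquad x,y\in M,\ x\ne y.$$
\end{Thm}

\begin{proof}
For $n\ge2$ let $\eta_n$ and $\cU_n$ be given by Lemma \ref{sets} for $F=F_n$
and $\epsilon=2/n$, and put
$$ \cH_n=\{0\}\cup\bigcup_{U\in\cU_n}
\cH\big(d(\cdot,U),\,r_{n-1},\,\tfrac12\eta_n\big).$$
List these sets as $(h_k)_{k=1}^\infty$. As before, $f=(\lambda h_k)_{k=1}^\infty$
is a $\lambda$-Lipschitz map into $c_0$.

Let $D=d(x,y)>0$ and take the least $n$ with $r_n(x)+r_n(y)\le D/\lambda$. Then
$n\ge2$ by \eqref{rn}, and Lemma \ref{sets} gives $U\in\cU_n$ with
$d(y,U)-d(x,U)\ge D/\lambda+\eta_n$. By Lemma \ref{truncation}, some $h\in\cH_n$
satisfies
$$ h(y)-h(x)\ge\min\Big(r_{n-1}(x)+r_{n-1}(y),\
\frac D\lambda+\frac{\eta_n}2\Big)>\frac D\lambda.$$
Thus $\|f(x)-f(y)\|>D$.
\end{proof}

Baudier and Deville \cite[Theorem 4.1]{BD} strengthened the conclusion of this
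theorem and weakened its hypothesis. Both refinements follow from small changes
to the proofs above.

\begin{Rem}
In Theorem \ref{Pi}, and in Theorem \ref{two} with $\lambda=2$, every coordinate
of $f$ can be given a Lipschitz constant less than $\lambda$. The upper estimate
is then strict too, because the norm is attained at some coordinate. To see
this, use $r_{n-1}+1/n$ in place of $r_{n-1}$ in the definition of $\cH_n$. A
pair with index $n$ now satisfies $h(y)-h(x)\ge D/\lambda+\gamma_n$ for some
$h\in\cH_n$ (after exchanging $x$ and $y$ if necessary), where $\gamma_n>0$
depends only on $n$. It also satisfies
$D\le L_n=\lambda(\lambda-1)^{-1}\diam F_n$, as in \eqref{bounded}. So instead of
multiplying $\cH_n$ by $\lambda$, we may multiply it by any $\lambda_n<\lambda$
with $(1-\lambda_n/\lambda)L_n<\lambda_n\gamma_n$.
\end{Rem}

\begin{Rem}
The hypothesis in \cite{BD} is property $\pi(\lambda)$: each non-empty set
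$E\subset B(a,s)\times B(b,t)$ with $\inf_Ed>\lambda(s+t)$ has a finite
partition into sets $E_j$ whose two projections $U_j,V_j$ satisfy
$\sup_{E_j}d<\lambda\delta(U_j,V_j)$. Lemma \ref{sets}, and hence Theorem
\ref{Pi}, holds under this hypothesis as well. Indeed, cover $K$ by finitely
many open sets $\{(p,q,u):\ p<s,\ q<t,\ u>w\}$ with $s,t>0$ and
$w>\lambda(s+t)$. Apply $\pi(\lambda)$ to those of the sets
$$ \{(x,y)\in B(a,s)\times B(b,t):\ d(x,y)>w\}\qquad a,b\in F$$
which are non-empty. Let $\cU$ consist of all the resulting $U_j$, and take
$\eta>0$ below all the numbers $\delta(U_j,V_j)-\lambda^{-1}\sup_{E_j}d$.
\end{Rem}

\section{Embeddings into the positive cone}\label{secplus}

The functions built in Section \ref{sectwo} also give the constant $3$ for
$c_0^+$, which is known to be optimal \cite{Pelant}. We write $h^+=\max(h,0)$.

\begin{Thm}[Pelant]
Every separable metric space $(M,d)$ admits a map $f:M\to c_0^+$ such that
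$$ d(x,y)<\|f(x)-f(y)\|\le 3d(x,y)\qquad x,y\in M,\ x\ne y.$$
\end{Thm}

\begin{proof}
With $\cH_n$ and $(h_k)$ as in the proof of Theorem \ref{two}, the map
$f=(3h_k^+)_{k=1}^\infty$ is $3$-Lipschitz with values in $c_0^+$. Let
$D=d(x,y)>0$ and take the least $n$ with $\max(r_n(x),r_n(y))\le D/3$. Then
$n\ge2$ by \eqref{rn}, and by symmetry we may assume $r_{n-1}(y)>D/3$. Some
$a\in F_n$ has $d(x,a)\le D/3-1/n$, and so $d(y,a)-d(x,a)\ge D/3+2/n$. Lemma
\ref{truncation} gives $h\in\cH_n$ with $h(y)=r_{n-1}(y)>D/3$ and
$h(y)-h(x)>D/3$. Therefore
$$ h^+(y)-h^+(x)=\min\big(h(y),\ h(y)-h(x)\big)>\frac D3,$$
and $\|f(x)-f(y)\|>D$.
\end{proof}

\end{document}
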